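\documentclass[reqno]{amsart}
\usepackage{amsthm, amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf 1}
\newcommand{\n}{\mathfrak n}
\newcommand{\ep}{\epsilon}
\newcommand{\bd}{\bar\partial}
\newcommand{\scal}[1]{\langle #1 \rangle}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rad}{rad}

\title[Towers of algebras: nonsemisimple rigidity]
{\bf Combinatorial Hopf algebras and Towers of Algebras --\\
Rigidity in the Nonsemisimple Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bergeron, Lam and Li proved that a tower $\bigoplus A_n$ whose Grothendieck groups are dual Hopf algebras has $\dim A_n=r^nn!$. For $r=1$ they conjectured that it is a tower of Hecke algebras. We take $r=1$ and $A_2$ not semisimple, and prove that $A_3$ is always generated by its two copies of $A_2$. If $A_3$ is not local, we determine the whole tower: it is the Hecke tower at $-1$, up to a sign twist. If $A_3$ is local, it is the nilCoxeter algebra, and the tower is a twisted nilCoxeter tower provided that the longest elements do not vanish. We leave this proviso open. It follows that neither the peak algebra nor the shifted dual graded graphs come from a tower with $r=1$.
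\end{abstract}

\section{Introduction}

This paper asks how much of a tower of algebras can be recovered from the mere fact that its Grothendieck groups are Hopf algebras.

\subsection{The dimension theorem}
Let $A=\bigoplus_{n\ge0}A_n$ be a tower of algebras over $\C$ in the sense of \cite{BL,BLL}. Induction and restriction act on the Grothendieck groups $G(A)$ and $K(A)$ of modules and of projective modules. We call $A$ a {\it Hopf tower} if they make these groups a pair of graded dual Hopf algebras.

\begin{theorem}[Bergeron, Lam and Li \cite{BLL}]\label{thm:BLL}
A Hopf tower satisfies $\dim A_n=r^nn!$, where $r=\dim A_1$.
\end{theorem}

For $r=1$, a classification is conjectured in \cite[Section 6]{BLL}. Its strong form says that $A$ is a tower of two-parameter Hecke algebras $H_n(a,b)$. Its weak form says only that $K(A)$ and $G(A)$, with their distinguished bases, are those of such a tower.

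\subsection{The rigidity theorem}
When $r=1$, the algebra $A_2$ is $\C\times\C$ or $\C[t]/(t^2)$. We study the second case. Among the towers $H(a,b)$ it contains the Hecke algebras $H_n(-1)$ and the nilCoxeter algebras $N_n$. Both have generators $t_1,\dots,t_{n-1}$ and relations
\begin{equation}\label{eq:rel}
t_i^2=0,\qquad t_it_j=t_jt_i\ \ (|i-j|>1),\qquad
t_it_{i+1}t_i-\lambda t_i=t_{i+1}t_it_{i+1}-\lambda t_{i+1}.
\end{equation}
For $H_n(-1)$ we have $\lambda=-1$ and $t_i=T_i+1$, and for $N_n$ we have $\lambda=0$. Twist the external multiplication by setting
$$\rho_{m,n}(t_i\ot1)=t_i,\qquad \rho_{m,n}(1\ot t_j)=c^m\,t_{m+j}.$$
This gives towers $H^c=\bigoplus H_n(-1)$ for $c=\pm1$, and $N^c=\bigoplus N_n$ for $c\in\C^\times$.

\begin{theorem}\label{thm:main}
Let $A$ be a Hopf tower with $\dim A_1=1$ and $A_2$ not semisimple.
\begin{enumerate}
\item If $A_3$ is not local, then $A$ is isomorphic as a tower to $H^{1}$ or $H^{-1}$.
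\item If $A_3$ is local, there is a morphism of towers $N^c\to A$, for some $c\in\C^\times$, which is bijective in degrees at most $3$. It is bijective in degree $n$ if and only if it does not kill the longest element $t_{w_0}\in N_n$.
\end{enumerate}
\end{theorem}

Thus the equality of dimensions in Theorem \ref{thm:BLL} becomes an isomorphism. We assume nothing about generators, gradings or self-injectivity, and Mackey's formula is used only in the Grothendieck group. Part (1) proves the weak conjecture, and the strong one up to the twist, whenever $A_2$ is local and $A_3$ is not.

We do not prove the full conjecture. We do not know whether $t_{w_0}$ can vanish in part (2) for some $n\ge4$, and we do not treat towers with $A_2$ semisimple.

\subsection{The peak algebra and shifted shapes}
The main difficulty is that the two copies $t_1,t_2\in A_3$ of $t$ might commute, and so generate a proper subalgebra. There are natural candidates for towers of this kind. The peak algebra and the dual graded graphs on shifted shapes both pass the test of Theorem \ref{thm:BLL} with $r=1$. Both would give $A_3$ two one-dimensional simple modules, with projective covers of dimensions $4$ and $2$. Either would be a counterexample to the weak conjecture. Section \ref{sec:deg} excludes every tower in which $t_1$ and $t_2$ commute. The contradiction uses the algebras up to $A_6$.

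\subsection{Earlier work}
For towers of semisimple algebras, the weak conjecture is deduced in \cite{BLL} from Zelevinsky's theorem \cite{Z}. Gaetz \cite{Ga} studied the analogous question for towers of groups. Savage and Yacobi \cite{SY} developed the theory of towers in which Mackey's formula is an isomorphism of functors. The nilCoxeter tower was analysed by Khovanov \cite{Kho}. We know of no published classification for nonsemisimple Hopf towers.

The idea of recovering a Hecke algebra and a twist from low tensor powers is due to Kazhdan and Wenzl \cite{KW}, in a semisimple setting. Our functors $D_i$ are modelled on Margolis homology. The decompositions in Lemma \ref{lem:A4} imitate the $cd$-indices of Boolean lattices \cite{BK}.

\section{From Hopf algebras back to modules}\label{sec:prelim}

Recall that in a tower each $A_n$ is finite-dimensional and $A_0=\C$. The associative external multiplication $\rho_{m,n}\colon A_m\ot A_n\to A_{m+n}$ is a unital embedding, over which $A_{m+n}$ is projective on both sides. From now on $A$ is a Hopf tower with $A_1=\C$.

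Modules are right modules unless we say otherwise. We write $X=A_1$, and $Y\circ Y'$ for the induction product. We abbreviate $Y\circ X$ and $X\circ Y$ to $YX$ and $XY$. The {\it window} $A_{[i,j]}\subset A_n$ is the copy of $A_{j-i+1}$ in positions $i,\dots,j$. The {\it first} and {\it last} windows are $A_{[1,n-1]}$ and $A_{[2,n]}$. The {\it shift} of $y$ is $y^+=\rho(1_1\ot y)$. The {\it opposite} tower has the opposite internal multiplications, and the {\it mirror} tower has the opposite external multiplication.

\begin{lemma}\label{lem:basic}\mbox{}
\begin{enumerate}
\item[(a)] The opposite and mirror towers are Hopf towers.
\item[(b)] $A_n$ is free on both sides over $A_{n_1}\ot\cdots\ot A_{n_k}$, of rank $n!/(n_1!\cdots n_k!)$.
\item[(c)] Induction and coinduction agree in the Grothendieck group. Moreover $\dim eA_n=\dim A_ne$ for every idempotent $e$.
\item[(d)] The restriction of $YX$ to the first window has class $[Y]+[\bar YX]$, where $\bar Y$ is the restriction of $Y$ to its first window. The same holds for last windows, and for $XY$.
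\end{enumerate}
\end{lemma}

\begin{proof}
For left modules, adjunction and Hopf duality give
$$\scal{P,\mathrm{Coind}(Y\ot Y')}=\scal{\Delta P,Y\ot Y'}=\scal{P,[Y][Y']}.$$
So coinduction and induction have the same class. Linear duality exchanges these two functors, and therefore identifies $G(A^{op})$ with $G(A)$ as an algebra and coalgebra. The tensor product pairing makes $K(A^{op})$ its dual. This proves (a) for the opposite tower, and the mirror tower is clear. Applying the same fact to $A_n^*$, which is coinduced from $A_1^{\ot n}$, finishes (c).

In $K(A)$ we have $[A_n]=[X]^n$ with $[X]$ primitive. A projective module is determined by its class, so (b) follows. Part (d) is the multiplicativity of $\Delta$.
\end{proof}

Left multiplications are maps of right modules, and we use them throughout. Suppose a subquotient $Y$ of $A_k$ is defined by kernels and images of left multiplications. By (b), the same definition in $A_{k+1}$ gives $YX$, and inclusions between such subspaces persist in every window.

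\section{The algebra $A_3$}\label{sec:A3}

From now on $A_2=\C[t]/(t^2)$, and $t_i$ is the copy of $t$ in positions $i,i+1$. To {\it rescale} is to replace $t_i$ by $\mu c^{-i}t_i$ with $\mu,c\ne0$. After that, $t_i^+=c\,t_{i+1}$.

Put $R_i=t_iA_n$. By freeness, this is also the kernel of left multiplication by $t_i$. Let
$$d=\dim (R_1\cap R_2)\ \text{ in }A_3,\qquad a=\dim(R_1\cap R_2\cap R_3)\ \text{ in }A_4.$$
Then $\dim t_1t_2A_3=\dim t_2t_1A_3=3-d$. In $A_4$ we have $\dim R_i=12$ and $\dim (R_i\cap R_{i+1})=4d$, and $R_1\cap R_3=t_1t_3A_4$ has dimension $6$. In $A_6$,
\begin{equation}\label{eq:A6}
\dim (R_1\cap R_3\cap R_5)=90,\qquad \dim (R_1\cap R_2\cap R_4\cap R_5)=20d^2 .
\end{equation}

\begin{proposition}\label{prop:A3}
One of the following holds.
\begin{enumerate}
\item[(H)] $A_3\cong M_2(\C)\times\C[\delta]/(\delta^2)$.
\item[(N)] $A_3$ is local and generated by $t_1,t_2$, and $t_1t_2t_1$ and $t_2t_1t_2$ are nonzero and proportional.
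\item[(C)] The simple $A_3$-modules are one-dimensional, $t_1t_2=\theta t_2t_1$ with $\theta\neq0$, and $\dim t_1t_2A_3=\dim t_1t_2t_3A_4=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $t_1t_2=0$, then $R_2\subset R_1$. Shifting gives $R_3\subset R_1$, so $t_1t_3=0$, which is false. Thus $t_1t_2\ne0$ and $d\le2$.

Projective $A_3$-modules have even dimension, and $6=\sum_L\dim L\cdot\dim P_L$. Suppose some simple module is not one-dimensional. Then it has dimension $2$ and is projective. There is exactly one other simple module, of dimension $1$, and its projective cover has dimension $2$. This is (H).

Otherwise $t_1,t_2$ lie in the radical $J$ of $A_3$, so $d\ge1$. If $d=1$, then $J=R_1+R_2$ has codimension one, so $A_3$ is local and generated by $t_1,t_2$. The ideal $R_1$ has basis $t_1,t_1t_2,t_1t_2t_1$, and similarly for $R_2$. The last element of each basis spans $R_1\cap R_2$. This is (N).

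Let $d=2$. If $a=6$, then $R_1\cap R_3\subset R_2$, and \eqref{eq:A6} gives $90\le80$. So $a\le5$. In $A_4$ we have
\begin{equation}\label{eq:ranks}
\dim t_2t_3t_1A_4=6-a,\qquad \dim t_3t_1t_2A_4\le a-4 .
\end{equation}
The first space is $t_2(R_1\cap R_3)$. The second is $t_1t_3R_2$, and $t_1t_3$ kills $R_1\cap R_2+R_2\cap R_3$, which has dimension $16-a$. If $t_1t_2$ and $t_2t_1$ are proportional, the two spaces coincide. Then $a=5$ and we have (C).

Suppose they are not proportional. The modules $\chi_1=t_1t_2A_3$ and $\chi_2=t_2t_1A_3$ are one-dimensional. They are killed on the left by $t_1$ and $t_2$, so $R_1\cap R_2=\chi_1\oplus\chi_2$. Hence $[R_1]=[\chi_1]+2[\chi_2]$ and $[R_2]=2[\chi_1]+[\chi_2]$. Both classes equal $[A_3]/2$, so $\chi_1\cong\chi_2$. Therefore $t_1t_2$ and $t_2t_1$ have the same right annihilator, and so do $t_2t_3$ and $t_3t_2$. By \eqref{eq:ranks}, the space
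$$t_3(R_1\cap R_2)=t_3t_1t_2A_4+t_3t_2t_1A_4$$
has dimension at most $(a-4)+(6-a)=2$. But its dimension is $8-a\ge3$.
\end{proof}

\section{Towers with commuting generators}\label{sec:deg}

\begin{theorem}\label{thm:noC}
Case {\rm(C)} does not occur.
\end{theorem}

Assume (C) throughout this section. The opposite and mirror towers then satisfy (C) too, so everything we prove has an opposite and a mirror version. Put $\partial_i=t_i-t_{i+1}$ and $\bd_i=t_i+t_{i+1}$.

\subsection{Left multiplication in degree four}
Let $\Lambda_k$ be the algebra generated by $t_1,\dots,t_k$ subject to $t_i^2=0$, $t_it_{i+1}=\theta t_{i+1}t_i$ and distant commutation. It is local and self-injective, with socle spanned by $t_1\cdots t_k$. The rank of this element on a module counts the free summands.

\begin{lemma}\label{lem:A4}
We have $\theta=1$. After rescaling, there are isomorphisms of left modules
$$A_3\cong\Lambda_2\oplus\Lambda_2/(\partial_1),\qquad
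A_4\cong\Lambda_3\oplus\big(\Lambda_3/(\partial_1)\big)^{2}\oplus\big(\Lambda_3/(\partial_2)\big)^{2}.$$
\end{lemma}

\begin{proof}
By (C), $A_3\cong\Lambda_2\oplus M$ and $A_4\cong\Lambda_3\oplus B$, where $t_1t_2M=0$ and $t_1t_2t_3B=0$. On the two-dimensional module $M$, the operators $t_1$ and $t_2$ are nonzero and proportional. Rescale to make them equal. In a sum of copies of $\Lambda_2$ and $M$, and hence in $B$, we have
\begin{equation}\label{eq:star}
t_1t_2v=0\ \Longrightarrow\ \partial_1v\in \im (t_1t_2).
\end{equation}

The module $B$ is free over $\C[t_1,t_3]/(t_1^2,t_3^2)$ on a four-dimensional space $B_0$. As $t_1t_3t_2B=0$, we can write
$$t_2b=t_1\alpha b+t_3\beta b+t_1t_3\gamma b\qquad(b\in B_0)$$
with $\alpha,\beta,\gamma\in\mathrm{End}(B_0)$. Then $t_2t_1b=\theta^{-1}t_1t_3\beta b$ and $t_2t_3b=\theta t_1t_3\alpha b$. The spaces $t_1t_2B$ and $t_2t_3B$ have dimension $2$, so $\alpha$ and $\beta$ have rank $2$. Since $t_2$ has rank $8$ on $B$, we get $B_0=\im\alpha\oplus\im\beta$. The equation $t_2^2=0$ gives $\theta^{-1}\beta\alpha+\theta\alpha\beta=0$, and so $\alpha\beta=\beta\alpha=0$.

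Note that $t_1t_2B=t_1t_3\im\beta$. Let $b\in\im\alpha$. Applying \eqref{eq:star} to $b$ gives $\alpha b=b$ and $\gamma b\in\im\beta$. Applying it to $t_3b$ gives $\theta=1$. Now $\partial_1$ kills $b+t_3\gamma b$. Likewise, $\partial_2$ kills $b+t_1\gamma b$ for $b\in\im\beta$. These elements generate $B$ freely over $\C[t_1,t_3]/(t_1^2,t_3^2)$, which gives the decomposition.
\end{proof}

So all the $t_i$ commute. For a space $Y$ on which they act, put
$$D_i(Y)=\ker\partial_i/\im\bd_i .$$
This is a homology group of the periodic complex with differentials $\partial_i$ and $\bd_i$, so $D_i$ is half exact. Define one-dimensional modules
$$\chi=t_1t_2A_3,\qquad \psi=D_1(A_3),\qquad \chi_4=t_1t_2t_3A_4 .$$
Multiplication by $t_2$ identifies $D_1(A_n)$ with $(R_1\cap R_2)/t_1t_2A_n$. Hence $[R_1]=[R_2]=2[\chi]+[\psi]$ in degree three.

Lemma \ref{lem:A4} gives the following facts.
\begin{itemize}
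\item On $V=t_1t_2A_4\cong\chi X$, left multiplication by $t_3$ is an endomorphism $\sigma$ with image $\chi_4$. If $\one$ is the generator of $V$, then $\sigma(\one)=\one t_3$.
\item On $W=D_1(A_4)\cong\psi X$, it is an endomorphism $\tau$ with $\ker\tau=\im\tau$. Put $\Theta=W/\tau W\cong\tau W$, a module of dimension $2$.
\item Let $V'$, $W'=D_2(A_4)$ and $\Theta'=W'/t_1W'$ be the mirror modules. Multiplication by $t_1t_2$ gives an isomorphism $\Theta'\cong\ker\sigma/\sigma V$.
\end{itemize}
In particular,
\begin{equation}\label{eq:classes}
[V]=2[\chi_4]+[\Theta'],\quad [V']=2[\chi_4]+[\Theta],\quad [W]=2[\Theta],\quad [W']=2[\Theta'].
\end{equation}

Left multiplication by $t_4$ acts on $VX$, $WX$ and $W'X=D_2(A_5)$. It commutes with the maps induced by $\sigma$, by $\tau$ and by multiplication by $t_1t_2$. On $VX$ and $WX$ its kernel equals its image.

\begin{lemma}\label{lem:nonzero}
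Let $Y$ be $V$ or $W$. Let $Y=Y_0\supset Y_1\supset\cdots\supset0$ be submodules such that each $Y_iX$ is stable under $t_4$. Then $t_4$ is nonzero on some $(Y_i/Y_{i+1})X$.
\end{lemma}

\begin{proof}
Suppose not. Then $t_4$ acts by zero on each $(Y_i/Y_{i+1})XX$, while $t_5$ acts freely. So $D_4$ vanishes on these modules, and hence on $YXX$. But $D_4(YXX)$ is $\chi\circ\psi$ or $\psi\circ\psi$, which is nonzero.
\end{proof}

\subsection{The local case}

\begin{proposition}\label{prop:local}
The modules $\chi$ and $\psi$ are not isomorphic.
\end{proposition}

\begin{proof}
Suppose they are, and identify $V=W$ and $V'=W'$. Equations \eqref{eq:classes} give $[\Theta]=[\Theta']=2[\chi_4]$. Every simple $A_4$-module is a quotient of $V$, so $A_4$ is local. The cyclic modules $\Theta$ and $\Theta'$ are therefore uniserial, and $\rad V=\ker\sigma$. The element $t_3$ kills the generator and the socle of $\Theta'$, so $\Theta't_3=0$.

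We claim that $\sigma V\subset\rad^2V$. Otherwise $\rad V\cong\sigma V\oplus\Theta'$ is killed by $t_3$, and hence so is $\tau V\cong V/\tau V$. Then $\sigma V=\C\one t_3$ lies in the uniserial module $\tau V$. So it lies in $\rad(\tau V)\subset\rad^2V$ after all.

It follows that $V$ is uniserial, with radical series
$$V_0=V,\qquad V_1=\ker\sigma,\qquad V_2=\tau V,\qquad V_3=\sigma V.$$
Choose $y\in A_4$ with $\tau(\one)=\one y$, and $j\in\rad A_4$ with $\one yj=\one t_3$.

Each $V_iX$ is stable under $t_4$. The isomorphisms
$$V_2/V_3\xleftarrow{\ \tau\ }V_0/V_1\xrightarrow{\ \sigma\ }V_3\xleftarrow{\ \tau\ }V_1/V_2$$
show that $t_4$ induces one and the same endomorphism $\eta$ of $\chi_4X$ on all four subquotients. We compute $\eta$ on the generator $\one$ of $\chi_4X$ in two ways. On $V_0/V_1$ we find $\eta(\one)=\one t_4$. The module $(V_1/V_2)X$ is a $t_4$-equivariant quotient of $D_2(A_5)\cong XW$, where $t_4$ acts as a nonzero multiple of $X\circ\tau$. So $\eta(\one)$ is a nonzero multiple of $\one y^+$.

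Now $yj-t_3\in(\rad A_3)A_4$, so its shift kills $\one\in\chi_4X$. Hence $\one t_4$ is a multiple of $\one y^+j^+$, and therefore of $\one t_4j^+$. As $j^+$ is nilpotent, $\one t_4=0$. Thus $\eta=0$, contradicting Lemma \ref{lem:nonzero}.
\end{proof}

\subsection{The nonlocal case in degree four}
Let $u\in A_3$ be a primitive idempotent with $\psi u\ne0$, and let $u_i$ be its copy in $A_{[i,i+2]}$. Since $[A_3]=4[\chi]+2[\psi]$, the module $A_3u$ has dimension $2$. By Lemma \ref{lem:A4},
$$\partial_1u=0,\qquad \ker\partial_1=uA_3+\bd_1A_3,\qquad J:=\rad A_3=t_1A_3+t_2A_3 .$$
By Lemma \ref{lem:basic}(c), $uA_3$ also has dimension $2$, so the opposite statements hold for the same $u$. Thus $uA_3$ has basis $u,ut_1$, and $u\partial^*=0$ for some $\partial^*=t_1-c^*t_2$ with $c^*\neq0$. The left annihilator of $\partial^*$ lies in $A_3u+J$.

The element $h=u_1t_3(1-u_1)$ satisfies $h\partial^*=u_1\partial^*t_3=0$. Therefore
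\begin{equation}\label{eq:h}
h\in A_4J(1-u_1).
\end{equation}

The {\it $e$-rank} of a module $Y$ is $\dim Ye$. By Lemma \ref{lem:basic}(d) and \eqref{eq:classes}, the $(u_1,u_2)$-ranks are $(1,1)$ for $\Theta$ and $\Theta'$, and $(0,0)$ for $\chi_4$. Let $f\in\Theta$ and $g\in\Theta'$ be the classes of $u_1$ and $u_2$. Let $\Lambda^+$ be the radical of $\Lambda_3$.

\begin{lemma}\label{lem:ideal}
The space $\n=\Lambda^+A_4=A_4\Lambda^+$ is a two-sided ideal. If $F=A_4/\n$, then $\Theta\cong u_1F$ and $\Theta'\cong u_2F$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:A4}, the module $A_4/\Lambda^+A_4$ is the direct sum of the line through $1$ and the images of $u_1A_4$ and $u_2A_4$. These images are isomorphic to $\Theta$ and $\Theta'$. By the symmetries, it suffices to prove $\Theta\Lambda^+=0$.

The line $\C f$ is an $A_3$-submodule isomorphic to $\psi$, with quotient $\chi$. So $\Theta J\subset\C f$, and \eqref{eq:h} gives $fh=0$. Also $ft_3u_1=0$, because $\tau(\one)=\one t_3u_1$ for the generator $\one$ of $W$. Hence $ft_3=0$, so $f\Lambda^+=0$ and $\Theta\Lambda^+\subset\C f$.

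Suppose $\Theta\Lambda^+\ne0$. Then $\C f$ is the only line killed by $\Lambda^+$, and it generates $\Theta$. So $\Theta$ is simple. Its restriction has the quotient $\chi$, so by Lemma \ref{lem:basic}(c) it is a composition factor of $V$. Thus $\Theta\cong\Theta'$. As $g\Lambda^+=0$, the vector $g$ corresponds to a multiple of $f$, and so $\Theta u_1=\Theta u_2=\C f$. The opposite of the first sentence of the proof gives
$$A_4=\C1+A_4u_1+A_4u_2+A_4\Lambda^+ .$$
Hence $\Theta=fA_4=\C f$, which is absurd.
\end{proof}

\begin{lemma}\label{lem:types}
The idempotent $u$ is central in $A_3$, and one of the following holds.
\begin{enumerate}
\item[(S)] $\Theta\cong\Theta'$ is simple.
\item[(B)] There are one-dimensional modules $L_1,L_2$, of $(u_1,u_2)$-ranks $(1,0)$ and $(0,1)$, such that $\Theta$ has top $L_1$ and socle $L_2$, while $\Theta'$ has top $L_2$ and socle $L_1$.
\end{enumerate}
In both cases $\chi_4$ is the only simple module in its block.
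\end{lemma}

\begin{proof}
Suppose $ut_1u=0$. Then $ut_1A_3\cong\chi$, so $u_1t_1A_4\cong V$. Hence
$$u_1\n^2=u_1(\Lambda^+)^2A_4=u_1t_1t_3A_4\cong\sigma V$$
has dimension $1$. But $u_1\n^2$ contains $u_1A_4t_1t_3$, which has dimension $8/4=2$ by freeness. So $ut_1u\ne0$. Then $uA_3u=uA_3=A_3u$, and $u$ is central.

The vector $\one t_3\in W$ lies in $\tau W\cong\Theta$, because $ft_3=0$. It satisfies $\one t_3u_1=\tau(\one)\ne0$ and $\one t_3u_2=\one t_2u_2=0$. So $u_1$ and $u_2$ have different kernels on $\Theta$.

If $\Theta$ is simple, it is a quotient of $\Theta'=u_2F$, and (S) holds. Otherwise it has a one-dimensional submodule $L_2$. This does not contain $f$, so it is the kernel of $u_1$, and therefore $L_2u_2\neq0$. Then $L_2$ is a quotient of $\Theta'$, and the mirror argument gives (B).

The projective modules $u_1A_4$ and $u_2A_4$ are indecomposable, since the $u_iFu_i$ are one-dimensional. Their classes are $4[\Theta]$ and $4[\Theta']$. We also have $[A_4]=4[V]+2[W]=8[\chi_4]+4[\Theta]+4[\Theta']$. So in both cases the projective cover of $\chi_4$ has class $8[\chi_4]$.
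\end{proof}

\subsection{The nonlocal case in degree five}
Let $\ep$ and $\ep'$ be the block idempotents of $\chi_4$ in the first and last windows of $A_5$. Lemma \ref{lem:basic}(d) gives the following ranks. The last two rows concern case (B).
\begin{center}
\begin{tabular}{|c|ccc|cc|}
\hline
 & $u_1$ & $u_2$ & $u_3$ & $\ep$ & $\ep'$\\ \hline\hline
$\chi_4X,\ X\chi_4$ & 1&1&1&3&3\\ \hline
$\Theta X,\ \Theta'X$ & 4&4&4&2&2\\ \hline
$L_1X,\ XL_1$ & 3&2&1&0&2\\ \hline
$L_2X,\ XL_2$ & 1&2&3&2&0\\ \hline
\end{tabular}
\end{center}
The modules coinduced from $L_2$ have $\ep'$-rank $0$, by Lemma \ref{lem:basic}(c). Hence, in case (B):
\begin{enumerate}
\item[($*$)] If an $A_5$-module $Y$ is generated by $Y\ep'$, then $L_2$ is not a quotient of its restriction to the first or the last window.
\end{enumerate}

Left multiplication by $t_4$ induces endomorphisms $s$ of $\Theta X$ and $s'$ of $\Theta'X$. Both have square zero, and
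$$s(f)=ft_4,\qquad s'(g)=gt_4u_2 .$$
Put $E=\im s=ft_4A_5$.

\begin{lemma}\label{lem:E}\mbox{}
\begin{enumerate}
\item[(a)] $E\ne0$, its $u_i$-ranks are at most $1$, and $E(1-\ep)=ft_4A_{[1,4]}$.
\item[(b)] The module $\im s'$ has $u_2$-rank $2$ and $u_3$-rank $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{lem:nonzero}, applied to $W\supset\tau W\supset0$, gives $E\ne0$. We have $E\cong t_3t_4D_1(A_5)$. After multiplication by $t_2$, this is a quotient of the submodule of $t_2t_3t_4A_5\cong X\chi_4$ generated by $w=t_2t_3t_4u_1$, and $w$ maps to $ft_4$. This bounds the ranks.

As $w\ne0$, it spans $(X\chi_4)u_1$. The two-dimensional $A_{[1,4]}$-module $(X\chi_4)(1-\ep)$ is simple in case (S), and has top $L_1$ by ($*$) in case (B). So it is generated by $w$. This proves (a).

For (b), let $e$ be $u_2$ or $u_3$. Put
$$Y=t_1t_2A_5\cong VX,\qquad Y^0=Y\cap R_3,\qquad Y'=t_1t_2u_3A_5 .$$
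Then $\Theta'X\cong Y^0/t_3Y$ and $t_3Y\cong\chi_4X$. The mirror of the previous paragraph gives $t_3Y'e=t_3Ye$, so $Ye=Y^0e+Y'e$. Since $\partial_3u_3=0$, the operators $t_3$ and $t_4$ agree on $Y'$. Therefore
$$t_4Ye=t_4Y^0e+t_3Ye .$$
The space $Ye$ has dimension $1+4+1$, so $t_4Ye$ has dimension $3$. The space $t_3Ye$ has dimension $1$. Hence $s'$ has rank $2$ on $(\Theta'X)e$.
\end{proof}

\begin{lemma}\label{lem:key}
Let $f'$ span $\Theta u_2$. Then $f't_4\notin E$. Moreover $u_1u_2$ and $u_2u_1$ lie in $\n$.
\end{lemma}

\begin{proof}
Let $\phi\colon\Theta'X\to\Theta X$ be induced by $g\mapsto f'$. Suppose $f't_4\in E$. Then $\phi(\im s')\subset E$. In case (S) the map $\phi$ is bijective, which contradicts Lemma \ref{lem:E}.

Assume (B), so that $\ker\phi\cong L_1X$. This has $u_3$-rank $1$, so $\phi s'\ne0$ by Lemma \ref{lem:E}(b). Thus $\phi s'(g)$ spans $Eu_2$. By Lemma \ref{lem:E}(a), so does $s(f')=s\phi(g)$. Hence $s\phi$ and $\phi s'$ are proportional, and $s'$ preserves $\ker\phi$.

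The differential $s'$ is exact on $(\Theta'X)u_2$, by Lemma \ref{lem:E}(b). It is also exact on the two-dimensional quotient of this space by $(\ker\phi)u_2$. So it is exact on $(\ker\phi)u_2$. Therefore $I=s'(\ker\phi)$ satisfies
$$Iu_2\ne0,\qquad 2[I]\le[L_1X].$$
In particular $I\ep=0$, and $I$ has $u_1$-rank at most $1$. As a quotient of $L_1X$, it is generated by an $A_{[1,4]}$-submodule isomorphic to $L_1$. The quotient of $I$ by that submodule is nonzero, and all its factors are $L_2$. We contradict ($*$) by showing that $I\ep'$ generates $I$.

Let $L$ be a composition factor of $L_1X$ with $L\ep'\neq0$. It is a quotient of $X\chi_4$, and $L\ep=0$. So its restriction to the first window has at most one factor $L_1$ and at most one factor $L_2$. By ($*$), $L_2$ is not a quotient of this restriction. Nor is it a submodule, since $L_2X$ has $\ep'$-rank $0$. Thus $L$ restricts to $L_1$, and it is the unique factor of $X\chi_4$ with nonzero $u_1$-rank.

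It follows that $L$ occurs twice in $L_1X$. As $L_1X$ has $u_1$-rank $3$, no other factor with nonzero $u_1$-rank occurs twice. So every simple quotient of $I$ is $L$, and $I\ep'$ generates $I$. This proves $f't_4\notin E$.

If $u_1u_2\notin\n$, we may take $f'=fu_2$. By Lemma \ref{lem:ideal} in the last window, $u_2t_4\in t_2A_5+t_3A_5+t_4A_5$. Then $f't_4\in E$, which we have excluded. The mirror argument gives $u_2u_1\in\n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noC}]
Put $U=f(1-u_3)A_5\subset\Theta X$. We have $fu_3t_4=ft_4u_3=ft_3u_3=0$. Hence $E\subset U$ and $s(U)=E$. The quotient
$$Z=\Theta X/U\ \cong\ A_5\Big/\Big((1-u_1)A_5+(1-u_3)A_5+\sum_{i=1}^4t_iA_5\Big)$$
is unchanged on passing to the mirror tower. We shall prove that $Zt_4\neq0$ and $Zt_1=0$, which is incompatible with this symmetry.

By Lemma \ref{lem:key} we have $fu_2=0$, so $f$ generates a quotient of $V$ over the last window. Also $u_1+u_2$ acts as the identity on $V(1-\ep)\cong\Theta'$. So in $V$ the vector $\one(1-u_2)$ lies in $V\ep$, which has basis $\one\ep,\one t_3$. Consequently both $E$ and $U/E$ are quotients of $X\chi_4$.

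Both have $u_1$-rank $1$, since $s$ maps $U/E$ onto $E$. So $Z$ has $u_1$-rank $2$, and by symmetry it has $u_3$-rank $2$. Then $E$ and $U/E$ each have $u_3$-rank $1$. Each also has $u_2$-rank $1$: this is clear in case (S) and follows from ($*$) in case (B). Each has $\ep'$-rank $1$, because $\Theta X$ has $\ep'$-rank $2$. Therefore
$$\dim E=\dim U/E=3,\qquad U\cap\ker s=E,\qquad \dim Z=4 .$$

Over the last window, $E$ is the sum of $\chi_4$ and a two-dimensional module of $u_3$-rank $1$. As $u$ is central, $Et_4=0$. Hence $s(f't_4)=s(f')t_4=0$, and Lemma \ref{lem:key} gives $f't_4\notin U$. Let $v,v'\in Z$ be the images of $f,f'$. We have shown that $v't_4\ne0$.

Since $u_2u_1\in\n$, we have $v'u_1=0$. So $v',v't_4$ form a basis of $Z(1-u_1)$, and this space is killed by $t_1,t_2,t_3$. By \eqref{eq:h} and the centrality of $u$, it follows that $Zt_i(1-u_1)=0$ for $i\le3$. Thus the $A_{[1,4]}$-submodule $Z\n=Z\Lambda^+$ lies in $Zu_1$. It does not contain $v'$, so it does not contain $v$.

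Finally, $t_1$ acts nilpotently on the two-dimensional space $Zu_1$ and kills $v$. Hence $Zt_1\subset\C v\cap Z\n=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Proposition \ref{prop:A3} and Theorem \ref{thm:noC}, we are in case (N) or case (H).

In case (N), rescaling gives the relations \eqref{eq:rel} with $\lambda=0$. So there is a morphism $N^c\to A$, which is surjective in degrees at most $3$. Every nonzero ideal of $N_n$ contains $t_{w_0}$, and $\dim A_n=n!$. This proves part (2).

\subsection{The twist is a sign}
Assume (H). By freeness, $t_1$ and $t_2$ have nonzero components in both factors of $A_3$. Since $t_1t_2\ne0$, their components in $M_2(\C)$ have a product with nonzero trace. Rescale so that their components in $\C[\delta]/(\delta^2)$ agree. Then
$$z_i:=t_it_{i+1}t_i-\lambda_it_i=t_{i+1}t_it_{i+1}-\lambda_it_{i+1},\qquad \lambda_{i+1}=c^{-2}\lambda_i\ne0 .$$
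The element $z_i$ is killed on both sides by $t_i$ and $t_{i+1}$, and $z_iA_n=R_i\cap R_{i+1}$. In particular $d=1$, and $t_1,t_2$ generate $A_3$.

\begin{lemma}\label{lem:sign}
We have $c^2=1$.
\end{lemma}

\begin{proof}
Let $y_k$ be the dimension of an intersection of $k$ consecutive spaces $R_i$ in $A_6$. Then $y_2=120$, $y_3=30a$ and $y_{k+1}\ge2y_k-y_{k-1}$. Also $y_5\le20$ by \eqref{eq:A6}. Hence $90a-240\le20$, so $a\le2$. The same bound holds for the opposite tower, and therefore $z_1t_3\neq0$.

Suppose $\lambda_1\ne\lambda_2$. We have
$$z_1t_3t_2t_1=(t_2t_1-\lambda_1)(z_2+\lambda_2t_2)t_1=t_2\,t_1z_2t_1-\lambda_1z_2t_1 .$$
The mirror identity also holds, and $t_1z_2t_1=t_3z_1t_3$. So
$$z_1t_3t_2t_1+\lambda_1z_2t_1=z_2t_1t_2t_3+\lambda_2z_1t_3 .$$
Put $\xi=z_1t_3+z_2t_1$. Multiplying on the right by $t_2$ gives $(\lambda_1-\lambda_2)\xi t_2=0$. So $\xi t_2=0$, and clearly $\xi t_3=0$.

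Now $\lambda_2z_1t_3=z_1t_3t_2t_3=-z_2t_1t_2t_3$. Thus $z_1t_3$ lies in $R_1\cap R_2\cap R_3$, and by symmetry so does $z_2t_1$. As $a\le 2$, this intersection has basis $z_1t_3,\ z_1t_3t_2$. No nonzero vector in it is killed on the right by both $t_2$ and $t_3$. Hence $\xi=0$. The opposite tower and the next window give
$$t_3z_1=-t_1z_2,\qquad t_4z_2=-t_2z_3 .$$

Let $v\in R_1\cap R_2\cap R_3$ in $A_5$, and put $w=t_4v$. Since $v\in z_2A_5$, we have $w\in t_2z_3A_5$, and so $t_2t_3w=\lambda_2w$. Since $w\in R_1\cap R_2=z_1A_5$, we have $t_3w\in t_1z_2A_5$, and so
$$\lambda_1t_3w=t_1t_2t_3w=\lambda_2t_1w=0 .$$
Hence $w=0$. Thus $R_1\cap R_2\cap R_3\subset R_4$. Shifting gives $y_5=y_3=60$, a contradiction.
\end{proof}

After a further rescaling, $\lambda_i=-1$ for all $i$. We obtain a morphism $H^c\to A$ with $c=\pm1$, which is bijective in degrees at most $3$.

\subsection{The induction}
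We use three known facts about $H_n(-1)$ over $\C$.
\begin{enumerate}
\item[(i)] $G(H^1)\ot\Q=\Q[p_1,p_3,p_5,\dots]$ is the quotient of the Hopf algebra of symmetric functions by the even power sums. The Specht modules span $G(H^1)$ over $\mathbb Z$ and correspond to the Schur functions \cite{LLT,Mat}.
\item[(ii)] Specht modules with different $2$-cores lie in different blocks \cite{Mat}.
\item[(iii)] Every finite-dimensional module is a direct summand of the module induced from its restriction to $H_2(-1)^{\ot\lfloor n/2\rfloor}$ (Du \cite[Theorem 3.1]{Du}).
\end{enumerate}
The automorphism $t_i\mapsto-t_i$ conjugates the shapes of Specht classes, so it acts trivially on $\Q[p_1,p_3,\dots]$. Hence $H^{-1}$ is a Hopf tower with the same Grothendieck groups and bases as $H^1$.

Let $n\ge4$, and suppose $H^c\to A$ is bijective in degrees less than $n$. Put $H=H_n(-1)$. By (iii) and Lemma \ref{lem:basic}(b), $A_n$ is a projective left $H$-module. So $\Phi(Y)=Y\ot_HA_n$, regarded as an $H$-module, defines an endomorphism of $G_0(H)$.

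It suffices to show that $\Phi(L)\ne0$ for every simple $L$. Indeed, every indecomposable projective is then a summand of $A_n$. So $H\to A_n$ is injective, and it is bijective by Theorem \ref{thm:BLL}.

Let $y$ be a product of two classes of positive degree. Both towers are Hopf towers, and they agree below degree $n$. So $\Phi(y)$ and $y$ have the same restrictions to all proper parabolic subalgebras, and $\Phi(y)-y$ is primitive. If $n$ is even, such products span and there are no nonzero primitive elements. Then $\Phi$ is the identity.

Let $n$ be odd. The primitive elements are the multiples of
$$p_n=\sum_{k=0}^{n-1}(-1)^k[S_k],$$
where $S_k$ is the Specht module of shape $(n-k,1^k)$, of dimension $\binom{n-1}k$. The products span the kernel of the integer-valued functional $\pi=\scal{p_n,\cdot}$, and $\pi(S_k)=(-1)^k$. By (ii), the even hooks and the odd hooks lie in two different blocks.

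Suppose $\Phi(L)=0$. Then $\pi(L)\ne0$, since $[L]$ is not a multiple of $p_n$. Choose a hook block which does not contain $L$, and in it a simple module $L'$ with $\pi(L')$ odd. Then
$$[\Phi(L')]=[L']+\kappa[L]+\kappa'p_n,\qquad \kappa=-\pi(L')/\pi(L)\ne0,\quad\kappa'\in\Q .$$

If $\Phi(L')\neq0$, it contains $L'$ by adjunction. Then $\kappa'p_n$ is nonnegative on the block of $L'$, and so nonpositive on all other blocks. Thus, whether or not $\Phi(L')$ is zero, its component in the block of $L$ has no factor other than $L$. But $L$ is not a submodule of any $A_n$-module, again by adjunction. So this component is zero.

It follows that $L$ lies in the other hook block, and that every hook there has only $L$ as a factor. As $\pi(S_k)=\pm1$, each of these hooks is isomorphic to $L$. So $\binom{n-1}k$ is constant on one parity class of $k$. This forces $n=5$ and $L\cong S_1\cong S_3$. Then $\kappa'=\kappa/2=\pi(L')/2$, and $\pi(\Phi(L'))=5\pi(L')/2$ is not an integer. This contradiction proves part (1). \qed

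\section{Examples}\label{sec:ex}

\subsection{The twisted towers}
The towers $N^c$ are local, so they have the Grothendieck groups of the nilCoxeter tower. The element $t\in A_2$ is unique up to a scalar, so the constant $c$ can be read from the cubic relation between $t$ and $t^+$. Hence the twists cannot be omitted from Theorem \ref{thm:main}.

\begin{cor}
Let $A$ be a Hopf tower with $\dim A_1=1$ and $A_2$ not semisimple. Suppose that $A_3$ is not local, or that every $A_n$ is generated by its windows of length at most $3$. Then $A$ is isomorphic to some $H^c$ or $N^c$, and the weak conjecture holds for $A$.
\end{cor}

\begin{proof}
In case (2) of Theorem \ref{thm:main}, the generation hypothesis makes $N^c\to A$ surjective. The dimensions agree, so it is bijective.
\end{proof}

\subsection{Peaks and shifted shapes}
The peak algebra is realized by a tower of superalgebras of dimension $2^nn!$ \cite{BHT}. The dual graded graphs on shifted shapes \cite{F} have differential coefficient $1$.

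\begin{cor}
No Hopf tower with $\dim A_1=1$ has $K(A)\ot\Q$ isomorphic to the peak algebra. None gives rise to the dual graded graphs on shifted shapes.
\end{cor}

\begin{proof}
In either case $A_2$ would have one simple module and $A_3$ would have two. By Theorem \ref{thm:main}, $A\cong H^{\pm1}$. Then $G_0(A_4)$ has rank $2$, whereas the peak algebra has dimension $3$ in degree $4$. Moreover $A_3$ has a simple module which is projective of dimension $2$. By \cite[Section 4]{BLL}, this gives a vertex of height $3$ with path counts $(2,2)$. The shifted shapes of size $3$ have path counts $(1,4)$ and $(1,2)$.
\end{proof}

\section{Further directions}

For towers with $A_2$ not semisimple, Theorem \ref{thm:main} reduces the classification to a single nonvanishing statement.

\begin{conjecture}
In a Hopf tower with $\dim A_1=1$ and $A_3$ local, the image of $t_{w_0}\in N_n$ is nonzero for every $n$.
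\end{conjecture}

The case $n=3$ is contained in Proposition \ref{prop:A3} and Theorem \ref{thm:noC}. The proof of Theorem \ref{thm:noC} depends on the commutation of $t_3$ with $t_4$, for which we have no substitute when $n\ge4$. The induction of Section \ref{sec:proof} does not apply either, since it relies on Du's theorem and on the presence of several blocks.

\end{document}
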